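\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Rainbow cycles for more than $5n/6$ matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Aharoni and Guo proved that for $\alpha>\frac{3\sqrt6}{8}\approx 0.919$, any $\alpha n$ matchings of size~2 on $n$ vertices have a rainbow cycle of length $O(\log n)$. They asked for the optimal value of~$\alpha$, and noted that it is at least~$\frac12$. We show that it lies between $\frac45$ and $\frac56$. More precisely, if $m\le n$ and $k=6m-5n$ is positive, then $m$ matchings of size~2 have a rainbow cycle of length $O(\frac nk\log(k+1))$, whereas $4\lfloor n/5\rfloor-1$ such matchings may have no rainbow cycle at all.
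\end{abstract}

\section{Introduction}
Let $G$ be a graph whose edges are colored, not necessarily properly. A set of edges is \emph{rainbow} if no color appears in it twice. The \emph{rainbow girth} $rg(G)$ is the length of a shortest rainbow cycle, and is infinite if there is none. Graphs are simple unless stated otherwise, and logarithms are binary.

Caccetta and H\"aggkvist~\cite{CH} conjectured that an $n$-vertex digraph with all out-degrees at least~$r$ has a directed cycle of length at most $\lceil n/r\rceil$. Coloring every arc by its tail turns this into a special case of the following conjecture of Aharoni~\cite{ADH}.

\begin{conjecture}\label{conj:aharoni}
If the edges of an $n$-vertex graph $G$ are colored with $n$ colors, each used at least $r$ times, then $rg(G)\le\lceil n/r\rceil$.
\end{conjecture}

The case $r=2$ is a theorem of DeVos et al.~\cite{DeVos}. Hompe and Huynh~\cite{HH} proved the conjecture up to an additive term depending on~$r$, and Hao, Lei, Liu and Xu~\cite{HLLX} replaced this term by an absolute constant.

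The color classes that come from a digraph are stars, and matchings behave very differently. Aharoni and Guo~\cite{AG} proved that if the $n$ color classes are matchings of size~2, then $rg(G)=O(\log n)$. They also showed that fewer colors suffice. Let $\alpha^*$ be the infimum of all~$\alpha$ for which $\lceil\alpha n\rceil$ matchings of size~2 force $rg(G)=O(\log n)$. It is proved in~\cite{AG} that

(a) $\alpha^*\le 3\sqrt6/8\approx0.9186$, by passing to a random set of vertices, and

(b) $\alpha^*\ge 1/2$, by giving antipodal edges of an even cycle the same color.

\noindent The problem of determining $\alpha^*$ is posed there. A different argument of Krivelevich, recorded in~\cite{Guo1}, gives the slightly weaker bound $0.9226$. Guo~\cite{Guo1,Guo2} extended the logarithmic bound to mixtures of matchings, triangles, stars and single edges, and showed that its order cannot be improved. To our knowledge, (a) and (b) have remained the best bounds on~$\alpha^*$.

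We improve both of them, to
\[ \frac45\le\alpha^*\le\frac56 . \]
We expect the lower bound to be the true value, but we prove this only for graphs with no $K_4$ minor.

\section{Rainbow cycles for fewer than $n$ matchings}

The upper bound on $\alpha^*$ comes with an estimate that is valid as soon as the number of colors exceeds $5n/6$.

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. Let the edges of an $n$-vertex graph~$G$ be colored with $m\le n$ colors, each color class being a matching of size~2. If $k=6m-5n$ is positive, then
\[ rg(G)\le C\,\frac nk\,\log(k+1). \]
In particular, for every constant $\alpha>5/6$, any $\alpha n$ matchings of size~2 have rainbow girth $O(\log n)$.
\end{theorem}

As in~\cite{AG}, the short cycle is supplied by a theorem of Bollob\'as and Szemer\'edi~\cite{BS}.

\begin{theorem}\label{thm:BS}
Let $n\ge4$ and $j\ge2$. A graph with $n$ vertices and $n+j$ edges contains a cycle of length at most $\frac{2(n+j)}{3j}(\log j+\log\log j+4)$.
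\end{theorem}

We shall contract edges, so we need a class of colored graphs that is closed under contraction. A \emph{paired graph} is a multigraph~$G$ whose edges are partitioned into color classes of size~2. Loops and pairs of parallel edges are allowed, and count as cycles. The other edge of the color of~$e$ is its \emph{partner}, denoted by~$e'$. A vertex is a \emph{center} if it is incident with both edges of some color, and otherwise it is \emph{proper}. We write $n$, $m$ and $N=N(G)$ for the numbers of vertices, colors and proper vertices.

For $F\subseteq E(G)$ let $\mu(F)$ be the dimension of the cycle space of $(V(G),F)$, that is, $|F|-n$ plus the number of components. Let $\nu(G)$ be the maximum of $\mu(F)$ over all rainbow sets~$F$. Taking one edge of each color shows that $\nu(G)\ge m-n$. For a real number~$K$ put
\[ \Phi_K(G)=N-K(n-m). \]

\begin{theorem}\label{thm:bridge}
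Every paired graph satisfies $\Phi_6(G)\le 800\,\nu(G)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All vertices are proper, so $\Phi_6(G)=k$, and Theorem~\ref{thm:bridge} gives $\nu(G)\ge k/800$. In particular there is a rainbow cycle. Its length is at most~$n$, which settles the case $k\le1600$. For $k>1600$ let $j=\lceil k/800\rceil-1$, so that $j\ge2$ and $k/1600\le j\le k\le n$. Take a rainbow set~$F$ with $\mu(F)=j+1$, and make $(V(G),F)$ connected by adding bridges. The resulting graph has $n+j$ edges, and all its cycles lie in~$F$. Now apply Theorem~\ref{thm:BS}.
\end{proof}

The idea behind Theorem~\ref{thm:bridge} is to isolate a proper vertex by selecting the partners of its edges, and to contract the selected edges. This lowers $n-m$ by~1, at the price of some proper vertices. We show that either this can be done at a price of at most~6 per isolated vertex, or the graph is dense enough for a cruder bound to apply. The main work is in the analysis of the vertices of degree~3.

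Deleting vertices that are not centers of stars, while keeping an edge of every color, is a device used in~\cite{CGHI,HH,HLLX}, and in~\cite{HLLX} it is combined with the contraction of a forest. The scheme of a potential function, reductions and discharging is modeled on the potential method in graph coloring, see~\cite{KY}.

\subsection{Reductions}

For a rainbow set $F$, let $G*F$ be obtained from $G$ by contracting each component of~$F$ to a vertex and deleting both edges of every color that appears in~$F$. This is again a paired graph. The operation increases $n-m$ by $\mu(F)$, and proper vertices that do not meet~$F$ stay proper. If $F_1$ is rainbow in $G*F$, then $F\cup F_1$ is rainbow in~$G$ and $\mu(F\cup F_1)=\mu(F)+\mu(F_1)$. Hence
\begin{equation}\label{eq:nu}
\nu(G)\ge\nu(G*F)+\mu(F).
\end{equation}
If $F$ is a rainbow forest and $S$ is a set of isolated vertices of $G*F$, then
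\begin{equation}\label{eq:change}
\Phi_K(G*F-S)-\Phi_K(G)=N(G*F)-N(G)+(K-1)|S|.
\end{equation}
Call $G$ \emph{$K$-reduced} if it has no rainbow cycle of length at most~12, and the quantity~\eqref{eq:change} is negative whenever $F$ and $S$ are not both empty. A $K$-reduced graph is also reduced for every smaller value of~$K$.

\begin{lemma}\label{lem:reduce}
Let $K>0$ and $c\ge K+12$. If $\Phi_K(G)\le c\,\nu(G)$ for all $K$-reduced paired graphs, then the same holds for all paired graphs.
\end{lemma}
\begin{proof}
Use induction on $n+m$. If $F$ is a rainbow cycle of length at most~12, then by~\eqref{eq:nu},
\[ \Phi_K(G)\le\Phi_K(G*F)+12+K\le c\,(\nu(G*F)+1)\le c\,\nu(G). \]
If \eqref{eq:change} is non-negative for some $F,S$ that are not both empty, then $\Phi_K(G)\le\Phi_K(G*F-S)\le c\,\nu(G*F-S)\le c\,\nu(G)$.
\end{proof}

Let $G$ be $K$-reduced, where $K\ge5$, and let $d(v)$ denote the degree of~$v$.

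\begin{claim}\label{cl:centers}
The graph $G$ is simple, no two centers are adjacent, and every center has degree at least~3. If $x$ is a center of degree~3, then its neighbors can be named $u,v,y$ so that $(xu)'=xv$ and $(xy)'=uv$.
\end{claim}
\begin{proof}
Contracting an edge between two centers does not decrease~$N$, so there is no such edge. In particular no two partners are parallel. Loops and other parallel pairs are short rainbow cycles.

Let $xu$ and $xv$ be partners. Contracting $xu$ decreases~$N$, so the new vertex is a center. Thus some other color has both edges meeting $\{x,u\}$. Since $u$ is proper, one of these edges is incident with~$x$, and so $d(x)\ge3$. If $d(x)=3$, this is the third edge~$xy$, and $(xy)'$ is incident with~$u$. By symmetry it is also incident with~$v$.
\end{proof}

A center $x$ of degree~3 is called a \emph{tip}, and $u,v$ are its \emph{base vertices}. For a proper vertex~$v$, let $j(v)$ be the number of tips of which $v$ is a base vertex, and let $d^*(v)=d(v)-j(v)$.

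Two proper vertices \emph{conflict} if some edge incident with one of them has its partner incident with the other. Let $\Gamma(v)$ be the set of proper vertices that conflict with~$v$, and let $F(v)$ be the set of partners of the edges at~$v$. Thus $\Gamma(v)$ consists of the proper vertices covered by $F(v)$. A tip~$x$ with base vertices $u,v$ accounts for two edges $vx,vu$ at~$v$, and different tips account for disjoint pairs. The partners of these two edges form the path $uxy$. Therefore $F(v)$ is the union of $d^*(v)$ \emph{pieces}, each of which is such a path or a single edge, and has at most two proper vertices. It follows that
\begin{equation}\label{eq:pieces}
|F(v)|\le2d^*(v)\quad\text{and}\quad|\Gamma(v)|\le2d^*(v).
\end{equation}

Let $S$ be a non-empty set of proper vertices, no two of which conflict, and let $F=\bigcup_{v\in S}F(v)$. Then $F$ is rainbow and does not meet~$S$, and the vertices of~$S$ are isolated in $G*F$. Suppose that $|F|\le12$, so that $F$ is a forest. Let $\pi(S)$ be the number of components of~$F$ that become proper vertices of $G*F$. Since \eqref{eq:change} is negative,
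\begin{equation}\label{eq:price}
\Bigl|\bigcup_{v\in S}\Gamma(v)\Bigr|-\pi(S)>(K-1)|S|.
\end{equation}
Taking $S=\{v\}$ and using~\eqref{eq:pieces}, we get, for $5\le K\le9$,
\begin{equation}\label{eq:mindeg}
2d^*(v)>K-1\quad\text{for every proper vertex }v.
\end{equation}

From here until the end of Section~\ref{sec:count}, assume that $G$ is $6$-reduced.

\begin{claim}\label{cl:witness}
Let $d^*(v)=3$. Then the three pieces of $F(v)$ are vertex-disjoint and contain two proper vertices each. If $h,h^*$ are the proper vertices of a piece, then some color that does not appear at~$v$ has one edge incident with~$h$ and the other incident with~$h^*$.
\end{claim}
\begin{proof}
By~\eqref{eq:price}, $|\Gamma(v)|=6$ and $\pi(\{v\})=0$. The first equality gives the first assertion. By the second, each piece becomes a center in $G*F(v)$, so some color that does not appear at~$v$ has both edges meeting the piece. If the piece contains a tip, then all colors at this tip appear at~$v$. Hence both edges meet $\{h,h^*\}$, and $h,h^*$ are proper.
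\end{proof}

We call such a color a \emph{witness} for the piece in $F(v)$. Its existence implies that $h$ and $h^*$ conflict.

Call a proper vertex \emph{low} if its degree is~3, and \emph{high} otherwise. By~\eqref{eq:mindeg}, high vertices have degree at least~4, and a low vertex~$v$ has $j(v)=0$. So for a low vertex~$v$, the set $F(v)$ is a matching of three edges, whose ends are all proper. Let $\ell$ be the number of low vertices, and put
\[ X=\sum_{v\text{ proper}}\max\{d^*(v)-4,\,0\}. \]

\begin{claim}\label{cl:X}
We have $\sum_{v\text{ not low}}(d(v)-4)\ge X$. Consequently,
\begin{equation}\label{eq:density}
4(m-n)\ge X-\ell .
\end{equation}
\end{claim}
\begin{proof}
We first show that every tip~$x$ has a base vertex with $d^*\ge4$. Use the notation of Claim~\ref{cl:centers}, and suppose that $d^*(v)=3$. The witness for $uxy$ in $F(v)$ provides an edge $e\notin\{ux,uv\}$ at~$u$ such that $e'$ is incident with~$y$. Then $y$ lies on two pieces of $F(u)$, namely $vxy$ and the piece containing~$e'$. By Claim~\ref{cl:witness}, $d^*(u)\ne3$, so $d^*(u)\ge4$.

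The only negative terms in the sum come from tips, and they equal~$-1$. A proper vertex with $d^*(v)\ge4$ contributes $(d^*(v)-4)+j(v)$, and the terms $j(v)$ compensate for all the tips. This proves the first inequality. The second follows because the degrees add up to~$4m$.
\end{proof}

\subsection{Vertices of degree three}\label{sec:count}

The aim of this subsection is to show that reduced graphs are dense.

\begin{lemma}\label{lem:dense}
If $G$ is $6$-reduced, then $\Phi_7(G)\ge0$. If $G$ is $\frac{13}{2}$-reduced, then $N\le246\,\Phi_7(G)$.
\end{lemma}

Call a proper vertex \emph{big} if $d^*\ge5$. An edge is \emph{low} if both its ends are low, and \emph{high} if both its ends are high. For a component~$A$ of the subgraph induced by the low vertices, define its \emph{gain} by
\begin{align*}
g(A)={}&\#\{\text{high edges whose partner has an end in }A\}\\
&+\tfrac35\,\#\{\text{edges between $A$ and big vertices}\}-|E(A)|.
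\end{align*}

\begin{claim}\label{cl:gain}
$2\Phi_7(G)\ge\sum_A g(A)$.
\end{claim}
\begin{proof}
Let $z=n-N$ be the number of centers. Let $a$ be the number of low edges, and $b$ the number of edges with no low end. Since $4m=\sum_v d(v)$,
\begin{align*}
4\Phi_7(G)&=7\sum_v d(v)-24N-28z\\
&=\sum_{v\text{ not low}}d(v)-\sum_{v\text{ low}}d(v)+6\sum_{v\text{ not low}}(d(v)-4)-4z\ \ge\ 2(b-a)+6X-4z .
\end{align*}
If $xu$ and $xv$ are partners, then $u$ is not low, because $F(u)$ contains an edge with a non-proper end. The same goes for~$v$. So each center is incident with at least two edges that have no low end, and centers are pairwise non-adjacent. Hence $b\ge b_0+2z$, where $b_0$ is the number of high edges, and
\[ 2\Phi_7(G)\ge b_0-a+3X. \]
Each high edge is counted in the gain of at most one component. Tips and base vertices are not low, so a big vertex~$h$ has at most $d(h)-2j(h)\le d^*(h)\le5(d^*(h)-4)$ low neighbors. Thus there are at most $5X$ edges between low and big vertices, and the claim follows.
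\end{proof}

Two facts will be used repeatedly. The first is that there is no triangle on three proper vertices, since it would be rainbow. The second comes from~\eqref{eq:pieces} and~\eqref{eq:price}, applied to a set $S$ of size~2. Let $u$ be low, and let $h\ne u$ be a proper vertex that is not big and does not conflict with~$u$. If $G$ is $K$-reduced, then $6+2d^*(h)-|\Gamma(u)\cap\Gamma(h)|>2(K-1)$. Therefore
\begin{equation}\label{eq:pair6}
|\Gamma(u)\cap\Gamma(h)|\le\begin{cases}1&\text{if $h$ is low,}\\ 3&\text{if $h$ is high,}\end{cases}
\end{equation}
and if $G$ is $\frac{13}{2}$-reduced, then
\begin{equation}\label{eq:pair65}
|\Gamma(u)\cap\Gamma(h)|\le\begin{cases}0&\text{if $h$ is low,}\\ 2&\text{if $h$ is high.}\end{cases}
\end{equation}

\begin{claim}\label{cl:lowedge}
Let $uv$ be a low edge. The other edges at $u$ and $v$ can be named $ux,up$ and $vy,vq$ so that
\[ (ux)'=vy,\qquad (up)'=xr,\qquad (vq)'=yt, \]
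where $r$ and $t$ are high.
\end{claim}
\begin{proof}
Both ends of $(uv)'$ lie in $\Gamma(u)\cap\Gamma(v)$, so by~\eqref{eq:pair6} the vertices $u$ and $v$ conflict. This gives partners $ux$ and~$vy$. Neither of them is~$uv$, as $u$ and $v$ are proper. The witness for $vy$ in $F(u)$ appears at~$v$ but not at~$u$, so it is the color of the remaining edge~$vq$. Hence $(vq)'=yt$ for some~$t$, and similarly $(up)'=xr$. Thus
\[ F(u)=\{(uv)',\,vy,\,xr\}\quad\text{and}\quad F(v)=\{(uv)',\,ux,\,yt\}. \]

Suppose that $t$ is low. It conflicts with~$v$, and it conflicts with~$y$ by the witness for $yt$ in $F(v)$. Both $v$ and $y$ are also in $\Gamma(u)$, and $t\ne u$, so \eqref{eq:pair6} gives $t\in\Gamma(u)$. Since $F(v)$ is a matching that avoids~$v$, the only possibility is $t=r$.

Let $f$ be the edge at~$t$ other than $tx$ and~$ty$. The witness for $yt$ in $F(v)$ has an edge at~$t$ whose partner is incident with~$y$. This edge is not~$ty$. It is not~$tx$ either, since otherwise $p=y$ and $uvy$ is a triangle on proper vertices. So $f'$ is incident with~$y$, and by symmetry also with~$x$. But then $xyt$ is a triangle on proper vertices. Hence $t$ is high, and by symmetry so is~$r$.
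\end{proof}

Let $v$ be low. We say that an edge~$e$ at~$v$ \emph{points to} a neighbor~$w$ of~$v$ if $e'$ is incident with~$w$. At most one edge points to each neighbor, since $F(v)$ is a matching. Each edge points to at most one neighbor, since there is no triangle on proper vertices. In these terms, Claim~\ref{cl:lowedge} says that if $u$ is a low neighbor of~$v$, then an edge $vy\ne vu$ points to~$u$, the third edge $vq$ points to~$y$, and the other end of $(vq)'$ is high. Applying this with $y$ or $q$ in the role of~$u$ gives the following, in the notation of Claim~\ref{cl:lowedge}.
\begin{enumerate}[(i)]
\item If $y$ is low, then $(uv)'$ joins $q$ to a high vertex.
\item If $q$ is low, then $(uv)'$ is incident with~$q$, and $x$ is high.
\end{enumerate}
Indeed, in~(i) the edge pointing to~$y$ is~$vq$, and the third edge is~$vu$. In~(ii) the edge pointing to~$q$ can only be~$vu$, and the third edge is~$vy$, whose partner is~$ux$. The symmetric statements hold at~$u$.

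Call a low edge $uv$ \emph{inner} if each of $u,v$ has at least two low neighbors. By (i) and (ii) its partner is incident with $p$ and~$q$, which are distinct because $uvp$ is not a triangle. So $(uv)'=pq$, and all of $x,y,p,q$ are proper. If $y$ is low, then $p$ is high by~(i), so $x$ is low, and so $q$ is high. If $y$ is high, then $q$ is low, so $x$ is high by~(ii), and so $p$ is low. Thus an inner edge is of one of two types:

I. $x,y$ are low and $p,q$ are high, or

II. $p,q$ are low and $x,y$ are high.

\noindent In both cases each of $u,v$ has exactly two low neighbors.

\begin{claim}\label{cl:big}
If $uv$ is of type~I, then $p$ and $q$ are big.
\end{claim}
\begin{proof}
The four vertices $x,u,v,q$ all conflict with~$y$, since $(yv)'=ux$ and $(yt)'=vq$. They also conflict with~$p$, since $(pu)'=xr$, $(pq)'=uv$, and $pq$ has a witness in $F(u)$. Suppose that $p$ is not big. Then $p\in\Gamma(y)$ by~\eqref{eq:pair6}.

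Let $f$ be the edge at~$y$ other than $yv$ and~$yt$, so that $F(y)=\{ux,vq,f'\}$. The witness for $yt$ in $F(v)$ must be the color of~$f$, so $f'$ is incident with~$t$. As $F(v)=\{pq,ux,yt\}$ is a matching avoiding~$v$, we have $p\notin\{u,x,v,q,t\}$, and hence $f'=tp$. Consider the 5-cycle $puvyt$. The partners of its edges $pu,uv,vy,yt$ are $xr,pq,ux,vq$. Each of these contains $x$ or~$q$, which are not on the cycle. So the cycle is rainbow, a contradiction. The argument for~$q$ is symmetric.
\end{proof}

\begin{claim}\label{cl:components}
Every component $A$ has at most four vertices and satisfies $g(A)\ge0$. Moreover, $g(A)\ge2/5$ unless $A$ is a single vertex or $K_{1,3}$.
\end{claim}
\begin{proof}
Let $v$ be a leaf of~$A$, with low neighbor~$u$. In Claim~\ref{cl:lowedge} the vertex $y$ is then high, so $(vq)'=yt$ is a high edge that counts towards $g(A)$. Since $v$ is the only low end of~$vq$, different leaves contribute different edges, and these are not partners of edges of~$A$.

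If $A$ has no inner edge, then it is a star with $s\le3$ edges. For $s=0$ clearly $g(A)\ge0$. Counting leaves gives $g(A)\ge1$ for $s=1$ and $g(A)\ge0$ for $s=3$. Let $s=2$, and let $v$ be the middle vertex. We can choose its low neighbor~$u$ so that $y$ is the other low neighbor. Indeed, if the other one is~$q$, then $vu$ points to~$q$ by~(ii), and we use $q$ in place of~$u$. Now $(uv)'$ is a high edge by~(i), and $g(A)\ge3-2=1$.

Suppose that $A$ has an inner edge. If $uv$ is of type~II, then $uvqp$ is a cycle in~$A$. The edge $vq$ is then inner and its partner $yt$ is high, so it is of type~I. We may therefore fix an edge $uv$ of type~I in~$A$.

If $x$ and $y$ are leaves, then $A$ is the path $xuvy$. The two leaves and the edge $uv$ contribute three high edges, and Claim~\ref{cl:big} gives $g(A)\ge3+\frac65-3$. Otherwise $ux$, say, is inner. Its partner $vy$ is low, so $ux$ is of type~II and $x$ is adjacent to~$y$. All four edges of the cycle $xuvy$ are then inner, so this cycle is the whole of~$A$. The edge $xy$ is of type~I, because its partner is not~$uv$. Applying Claim~\ref{cl:big} to $uv$ and $xy$, we get $g(A)\ge2+\frac{12}5-4=\frac25$.
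\end{proof}

Claims~\ref{cl:gain} and~\ref{cl:components} prove the first part of Lemma~\ref{lem:dense}. For the second part, assume that $G$ is $\frac{13}2$-reduced. We have to deal with the two exceptional shapes.

\begin{claim}\label{cl:claw}
If $A$ is $K_{1,3}$, then $g(A)\ge3/5$.
\end{claim}
\begin{proof}
Let $v$ be the middle vertex. By Claim~\ref{cl:lowedge} and~(i), the leaves can be labeled $v_1,v_2,v_3$ so that $(vv_{i+1})'=v_it_i$, with indices modulo~3. The vertices $t_i$ are distinct and high. Let $f_i$ be the edge at $v_i$ other than $v_iv$ and $v_it_i$. At~$v_i$, the edge $v_it_i$ points to~$v$, so $f_i'$ is incident with~$t_i$ by Claim~\ref{cl:lowedge}.

We have $F(v_2)=\{v_1t_1,\,vv_3,\,f_2'\}$. The vertex $t_3$ conflicts with $v$ and $v_1$ through the color of $t_3v_3$, and with $v_3$ through the color of~$f_3$. If $t_3$ is not big, then \eqref{eq:pair65} gives $t_3\in\Gamma(v_2)$, which forces $f_2'=t_2t_3$. So if no $t_i$ is big, then by cyclic symmetry $t_1t_2t_3$ is a triangle on proper vertices. Hence some $t_i$ is big, which adds $3/5$ to the bound obtained by counting leaves.
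\end{proof}

Call a low vertex \emph{dull} if it forms a component of gain~0 by itself. A single vertex with positive gain has gain at least~$3/5$. Thus every low vertex that is not dull lies in a component of gain at least~$2/5$.

\begin{claim}\label{cl:dull}
Every dull vertex conflicts with a low vertex that is not dull.
\end{claim}
\begin{proof}
Suppose that $w_1$ and all low vertices in $\Gamma(w_1)$ are dull. No edge of $F(w_1)$ is high, and dull vertices have no low neighbors, so each edge of $F(w_1)$ has exactly one low end. Call these ends $w_2,w_3,w_4$. By~\eqref{eq:pair65}, two distinct low vertices that conflict with a common vertex conflict with each other. Hence the low vertices in $\Gamma(w_i)$ are exactly the three vertices $w_j$ with $j\ne i$, and each edge of $F(w_i)$ contains exactly one of them. The edges at $w_i$ can therefore be written as $w_ih_{ij}$ $(j\ne i)$, where $h_{ij}$ is high and $(w_ih_{ij})'=w_jh_{ji}$. Denote this color by~$ij$.

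The edge $w_ih_{ij}$ has a witness in $F(w_j)$, so $h_{ij}\in\Gamma(w_i)$. Thus, for each~$i$, the three distinct vertices $h_{ij}$ are the three distinct vertices $h_{ji}$ in some order. Also $h_{ij}\ne h_{ji}$, as these vertices are proper. A permutation of three elements without fixed points is cyclic, so for $\{i,j,k,l\}=\{1,2,3,4\}$,
\[ h_{ji}=h_{ik}\quad\text{implies}\quad h_{ki}=h_{il}\ \text{ and }\ h_{li}=h_{ij}. \]
Relabel so that $h_{12}=h_{23}$. Then $h_{32}=h_{24}$, and $h_{23}$ equals $h_{34}$ or~$h_{31}$.

If $h_{23}=h_{34}$, then $h_{13}=h_{32}=h_{24}$. The closed walk $w_1h_{13}w_2h_{23}w_1$ has the colors $13,24,23,12$.

If $h_{23}=h_{31}$, then $h_{13}=h_{34}$. Also $h_{31}=h_{12}$, which gives $h_{21}=h_{14}$. The closed walk $w_2h_{21}w_1h_{13}w_3h_{32}w_2$ has the colors $12,14,13,34,23,24$.

In both cases the walk contains a rainbow cycle of length at most~6, a contradiction.
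\end{proof}

We can now finish the proof of Lemma~\ref{lem:dense}. Since components have at most four vertices, at most $10\sum_Ag(A)\le20\Phi_7(G)$ low vertices are not dull. Each of them conflicts with six vertices, so Claim~\ref{cl:dull} gives $\ell\le140\Phi_7(G)$. By~\eqref{eq:density},
\[ N=\Phi_7(G)-7(m-n)\le\Phi_7(G)+\tfrac74\ell\le246\,\Phi_7(G). \]
This proves Lemma~\ref{lem:dense}.

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
We apply Lemma~\ref{lem:reduce} for $K=9$, $7$, $\frac{13}2$ and $6$, in this order.

If $G$ is $9$-reduced, then by~\eqref{eq:mindeg} every proper vertex is big. So $\ell=0$ and $X\ge N$, and \eqref{eq:density} gives $\Phi_9(G)\le13(m-n)\le13\nu(G)$. Hence $\Phi_9\le21\nu$ for all paired graphs.

If $G$ is $7$-reduced, then $\ell=0$ by~\eqref{eq:mindeg}, so $m\ge n$ by~\eqref{eq:density}, and $\Phi_7(G)\le\Phi_9(G)$. Hence $\Phi_7\le21\nu$ for all paired graphs.

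If $G$ is $\frac{13}2$-reduced, then by Lemma~\ref{lem:dense},
\[ \Phi_{13/2}(G)=\frac{13\Phi_7(G)+N}{14}\le\frac{37}2\,\Phi_7(G)\le400\,\nu(G). \]
Hence $\Phi_{13/2}\le400\nu$ for all paired graphs.

Finally, if $G$ is $6$-reduced, then $\Phi_7(G)\ge0$ by Lemma~\ref{lem:dense}. So $\Phi_6(G)=2\Phi_{13/2}(G)-\Phi_7(G)\le800\nu(G)$, and by Lemma~\ref{lem:reduce} this holds for all paired graphs.
\end{proof}

Since Theorem~\ref{thm:bridge} allows stars, it also applies in the setting of Conjecture~\ref{conj:aharoni}.

\begin{corollary}\label{cor:stars}
Let the edges of an $n$-vertex graph $G$ be colored with $n$ colors, each used at least twice. If $s\ge1$ of the color classes contain a matching of size~2, then $rg(G)=O(\frac ns\log(s+1))$.
\end{corollary}
\begin{proof}
Keep two edges of each color, disjoint ones whenever possible. There are then at most $n-s$ centers, so $\Phi_6=N\ge s$ and $\nu\ge s/800$. Conclude as in the proof of Theorem~\ref{thm:main}.
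\end{proof}

For $s=\Omega(n)$ this is a result of Guo~\cite{Guo2}. His bound for smaller~$s$ requires $s=\Omega(\sqrt n)$.

\subsection{Fewer than $5n/6$ matchings}

We turn to the lower bound $\alpha^*\ge4/5$. The construction links small graphs by monochromatic cuts, which is the standard way of avoiding rainbow cycles~\cite{HHJO,BSch}. The gain comes from a coloring of $K_{2,3}$ that has no monochromatic cut.

\begin{theorem}\label{thm:lower}
For every $n\ge5$ there is an $n$-vertex graph, edge-colored with $4\lfloor n/5\rfloor-1$ colors, in which each color class is a matching of size~2 and no cycle is rainbow.
\end{theorem}
\begin{proof}
Take $K_{2,3}$ with sides $\{a,b\}$ and $\{x_1,x_2,x_3\}$, and give color~$i$ to $ax_i$ and $bx_{i+1}$, with indices modulo~3. Every cycle has the form $ax_ibx_{i+1}$, and so contains color~$i$ twice.

Arrange $s=\lfloor n/5\rfloor$ copies of this graph in a row, using disjoint sets of colors. For every two consecutive copies, join their vertices~$a$, join their vertices~$b$, and give these two edges one new color. Add $n-5s$ isolated vertices. There are $3s+(s-1)$ colors. Each new color class is an edge cut, so a cycle that is not contained in a single copy uses both edges of some new color.
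\end{proof}

\begin{remark}
For graphs with no $K_4$ minor, the threshold is exactly $4/5$. The graphs of Theorem~\ref{thm:lower} are series-parallel, so they have no such minor. In the other direction, by Claim~\ref{cl:centers} and~\eqref{eq:mindeg} a non-empty $5$-reduced graph is simple and has minimum degree at least~3, so it has a $K_4$ minor by a theorem of Dirac~\cite{Dirac}. The proof of Lemma~\ref{lem:reduce} passes only to minors. It therefore gives $\Phi_5(G)\le17\nu(G)$ for every paired graph with no $K_4$ minor, and for these graphs Theorem~\ref{thm:main} holds with $k=5m-4n$.
\end{remark}

We do not know whether the same is true in general. The obstacle for our proof is that in a $5$-reduced graph a vertex~$v$ of degree~3 may have an edge of $F(v)$ without a witness, so that Claim~\ref{cl:witness} is no longer available.

\begin{conjecture}
There is a constant $c$ such that $\Phi_5(G)\le c\,\nu(G)$ for every paired graph~$G$. In particular, $\alpha^*=4/5$.
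\end{conjecture}

\small
\normalsize
\end{document}
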